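\documentclass[12pt,leqno]{amsart}
\usepackage{a4,amssymb,amsthm,amsmath,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{qu}[equation]{Question}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{ex}[equation]{Example}
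\newtheorem{rem}[equation]{Remark}

\title[Sums of squares in function fields]{Sums of squares in function fields over henselian fields and over hereditarily pythagorean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be a real henselian valuation on a field $K$, with arbitrary value group, and assume that the rational function field over its residue field has Pythagoras number at most $2^r$. For a function field in one variable $F/K$, we compute the group of nonzero sums of squares modulo sums of $2^r$ squares in $F$ from finitely many valuations on $F$ and their residue fields. Manzano-Flores treated the value group $\ZZ^n$. For $r=1$ we also compute the contribution of the residue fields. This determines the group for every curve over every hereditarily pythagorean field. If such a field has $N$ orderings and $F$ has genus $g$, then the order of the group is at most $N^{g+1}$, and at most $N^g$ when $F$ is real. Both bounds are attained whenever the base field has a nontrivial henselian valuation. Otherwise the order is at most $2$.

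\medskip\noindent
{\sc Classification (MSC 2020):} 11E81, 12D15, 12J10, 14H25
\end{abstract}

\maketitle

\section{Introduction}

Consider a field $K$ of characteristic zero. We write $\sS_d(K)$ for the set of nonzero elements of $K$ that are sums of $d$ squares, and $\sS(K)$ for the union of these sets. The \emph{Pythagoras number} $p(K)$ is the least $d$ with $\sS_d(K)=\sS(K)$, and the \emph{level} $s(K)$ is the least $d$ with $-1\in\sS_d(K)$. Both may be infinite, and $K$ is \emph{real} when $s(K)=\infty$. By a theorem of Pfister, $\sS_{2^r}(K)$ is a group. We put
$$G_r(K)=\sS(K)/\sS_{2^r}(K)\qquad\text{and}\qquad G(K)=G_1(K).$$
E.~Witt \cite{Witt} proved that $G(F)$ is trivial for function fields in one variable $F/\RR$. According to E.~Becker \cite{Be}, the real fields $K$ for which $G(K(X))$ is trivial are the \emph{hereditarily pythagorean} ones, that is, those whose real finite extensions all have Pythagoras number $1$. Witt's theorem does not extend to all of these fields: by \cite[Example 3.8]{TVY} it fails for the curve $Y^2=(tX-1)(X^2+1)$ over $\RR(\!(t)\!)$. This raises the problem of computing $G(F)$ for function fields in one variable over a hereditarily pythagorean field.

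Conics were studied in \cite{TY} and hyperelliptic curves in \cite{BV}. For arbitrary curves over $\RR(\!(t_1)\!)\dots(\!(t_n)\!)$, finiteness of $G(F)$ was established in \cite{BGVG}. G.~Manzano-Flores \cite[Theorem 3.6]{MF} then obtained an exact formula for base fields with a real henselian valuation $v$ whose value group is $\ZZ^n$, ordered lexicographically. It expresses $\log_2|G_r(F)|$ as the number of certain discrete valuations on $F$ whose residue fields have finite level at least $2^r$. The formula needs all function fields in one variable over the residue field $\kappa_v$ to have Pythagoras number at most $2^r$; see Remark~\ref{R:hyp}. D.~Grimm and G.~Manzano-Flores \cite{GMF} went on to prove, for curves of genus $g$ over $\RR(\!(t_1)\!)\dots(\!(t_n)\!)$, the optimal bounds $|G(F)|\leq 2^{n(g+1)}$ in general and $|G(F)|\leq 2^{ng}$ for real $F$. Arbitrary value groups are admitted in \cite{BDGMZ}, where the subject is bounds on $p(F)$.

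In this article $v$ is any real henselian valuation on $K$ with $p(\kappa_v(X))\leq 2^r$. Without this inequality, already $G_r(K(X))$ is infinite. We prove in Theorem~\ref{T:main} that every function field in one variable $F/K$ of genus $g$ satisfies
$$G_r(F)\;\simeq\;\prod_{j=1}^{m}\Delta_j/2\Delta_j\;\times\;\prod_{w|v}G_r(\kappa_w).$$
Here $m\leq g+1$, the $\Delta_j$ are explicit convex subgroups of value groups of $F$, and only finitely many extensions $w$ of $v$ to $F$ contribute to the second product.

For $r=1$ we evaluate the second product as well. Let $K$ be any hereditarily pythagorean field and $v$ its finest henselian valuation. By a theorem of L.~Br\"ocker \cite{Br}, the number $c$ of orderings of $\kappa_v$ is $1$ or $2$. Theorem~\ref{T:HP} states that
$$|G(F)|\;=\;c^{\,e}\cdot\prod_{j=1}^{m}[\Delta_j:2\Delta_j],$$
where $e$ counts the extensions $w$ of $v$ to $F$ with $2\leq s(\kappa_w)<\infty$. The main difficulty is the case $c=2$, where there is no further henselian valuation to use. We show that $\kappa_v$ then becomes pseudo real closed over a maximal extension of odd degree, and we carry out the computation on the Jacobian. For $r\geq2$ we do not evaluate the factors $G_r(\kappa_w)$ in general.

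In the last section we deduce the optimal bound on $|G(F)|$ in terms of the genus for each hereditarily pythagorean base field. In particular, the two questions \cite[4.6 and 4.10]{MF}, which \cite{GMF} settles for iterated real Laurent series, have affirmative answers over all such fields that are not uniquely ordered and have finitely many orderings.

\section{Preliminaries}

All fields and all residue fields below have characteristic zero. A valuation $w$ has valuation ring $\cO_w$, maximal ideal $\mm_w$, value group $\Gamma_w$ and residue field $\kappa_w$. We identify valuations with the same ring, and we allow the trivial valuation. We call $w$ \emph{real} if $\kappa_w$ is real. If $\cO_w\subseteq\cO_u$, then $u$ is a \emph{coarsening} of $w$ and $w$ is \emph{finer} than $u$. In this case $s(\kappa_w)\leq s(\kappa_u)$. The coarsenings of $w$ correspond to the convex subgroups of $\Gamma_w$. The intersection of a nonempty chain of valuation rings $\cO_{w_\lambda}$ is a valuation ring $\cO_w$, and
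\begin{equation}\label{E:chain}
\mm_w=\bigcup_\lambda\mm_{w_\lambda},\qquad\text{whence}\qquad s(\kappa_w)=\min_\lambda s(\kappa_{w_\lambda}).
\end{equation}
If $w_1,\dots,w_n$ are pairwise incomparable, then each $\cO_{w_i}$ is a localization of $\bigcap_i\cO_{w_i}$, and this ring maps onto $\prod_i\kappa_{w_i}$; see \cite[Lemma 3.2.6, Theorem 3.2.7]{EP}. We refer to these facts as \emph{weak approximation}.

\begin{lem}\label{L:even}
Let $w$ be a valuation on a field $F$, let $d\leq s(\kappa_w)$ and $\sigma\in\sS_d(F)$. Then $w(\sigma)\in2\Gamma_w$. If $w(\sigma)=0$, then $\ov\sigma\in\sS_d(\kappa_w)$.
\end{lem}
\begin{proof}
After division by a summand of least value, $\sigma$ becomes $1+x_2^2+\dots+x_d^2$ with $x_i\in\cO_w$. This is a unit because $d-1<s(\kappa_w)$.
\end{proof}

It follows that a $w$-unit in $\sS(F)$ always has its residue in $\sS(\kappa_w)$, since $\sS(\kappa_w)=\kappa_w^\times$ when $w$ is nonreal.

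\begin{lem}\label{L:alg}
Let $r\geq1$ and let $v$ be a real henselian valuation with $p(\kappa_v(X))\leq2^r$. Let $u$ be a coarsening of $v$ and $\ell/\kappa_u$ an algebraic extension. Then $p(\ell)\leq p(\ell(X))\leq2^r$, and either $\ell$ is real or $s(\ell)<2^r$.
\end{lem}
\begin{proof}
A real field $k$ satisfies $p(k(X))\leq2^r$ if and only if its nonreal finite extensions have level at most $2^{r-1}$ \cite[Theorem 3.5]{BV}. A finite extension of $\kappa_u$ carries a henselian valuation whose residue field is finite over $\kappa_v$, and these two fields have the same level. So every nonreal algebraic extension of $\kappa_u$ has level at most $2^{r-1}$. If $\ell$ is real, we apply the criterion to $\ell$. Otherwise $p(\ell(X))\leq s(\ell)+1\leq 2^r$.
\end{proof}

Let $F/K$ be a function field in one variable. Its \emph{constant field} is the relative algebraic closure of $K$ in $F$, and $g(F)$ is its genus over that field. It is \emph{ruled} if it is a rational function field over its constant field. We set $\delta(F)=1$ if $F$ is nonreal while its constant field is real, and $\delta(F)=0$ otherwise, and we put
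$$g^*(F)=g(F)+\delta(F).$$

Given a valuation $v$ on $K$, let $\cV(F/v)$ be the set of valuations $w$ on $F$ with $\cO_v\subseteq\cO_w$. We call $w$ \emph{residually transcendental} if $\kappa_w/\kappa_{w|_K}$ is transcendental. Then $w$ extends a Gauss extension of $w|_K$. Hence $\kappa_w/\kappa_{w|_K}$ is a function field in one variable, $[\Gamma_w:\Gamma_{w|_K}]$ is finite, and the coarsenings of $w$ are residually transcendental and correspond bijectively to those of $w|_K$.

We need the genus inequality of \cite{GMF}, which is proved there for discrete valuations of rank one, for arbitrary valuations. We follow the method of \cite{BG} and \cite{GMF}, using semistable models in place of regular ones. The next lemma is a form of their count of orbits in a graph \cite[Section 2]{GMF}.

Let a group $\cG$ act on a finite connected bipartite graph, preserving the two classes of vertices. Call a nonempty $\cG$-stable set $S$ of vertices \emph{rigid} if, for each $y\in S$, every edge at $y$ that is fixed by the stabilizer $\cG_y$ has its other end in $S$.

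\begin{lem}\label{L:graph}
If the graph has first Betti number $b$ and $S_1,\dots,S_m$ are pairwise disjoint rigid sets, then $m\leq b+1$.
\end{lem}
\begin{proof}
We may assume $m\geq2$. Let $o$ be an orbit of least cardinality in $\bigcup S_j$, say $o\subseteq S_1$. Choose a spanning tree of the quotient graph, with root $o$. For an orbit of vertices $x\neq o$, let $e_x$ be the orbit of edges leading from $x$ towards the root. Then $|e_x|$ is a multiple of $|x|$. For $j\geq2$, take an orbit $x\subseteq S_j$ nearest to the root in the tree. The edges in $e_x$ leave $S_j$, so rigidity gives $|e_x|\neq|x|$. Thus $|e_x|-|x|\geq|x|\geq|o|$. As $b-1$ is the number of edges minus the number of vertices, we get
$$b-1\;\geq\;-|o|+\sum_{x\neq o}(|e_x|-|x|)\;\geq\;(m-2)|o|\;\geq\; m-2.\qedhere$$
\end{proof}

\begin{prop}\label{P:genus}
Let $v$ be a henselian valuation on $K$ and $F/K$ a function field in one variable. If $w_1,\dots,w_n$ are distinct residually transcendental extensions of $v$ to $F$, then $\sum_jg^*(\kappa_{w_j})\leq g^*(F)$. Moreover, only finitely many residually transcendental extensions of $v$ to $F$ have a nonruled residue field.
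\end{prop}
\begin{proof}
We may assume that $K$ is the constant field of $F$. Let $C$ be the smooth projective curve with function field $F$ and let $\cG=\Gal(\ov K/K)$. Let $\cO$ be the unique valuation ring of $\ov K$ above $\cO_v$, and $\ov\kappa$ its residue field. Choose $f_j\in\cO_{w_j}$ with transcendental residue. Embed $C$ in $\mathbb P^M\times(\mathbb P^1)^n$ by a projective embedding together with $f_1,\dots,f_n$. Take the closure over $\cO_v$ and extend scalars to $\cO$. The result is a flat projective relative curve with an action of $\cG$. Being flat and of finite type over a valuation ring, it is finitely presented.

By \cite[Corollary 1.3, Theorem 1.5]{Te}, a relative curve with smooth generic fibre over a valuation ring of an algebraically closed field has a minimal semistable modification with the same generic fibre, unique up to unique isomorphism. (The alteration of the base in that theorem has a section in this case.) We obtain a proper semistable model $\mathcal C/\cO$ of $C_{\ov K}$ on which $\cG$ acts and on which each $f_j$ defines a morphism to $\mathbb P^1_\cO$. Its special fibre $Z$ is a connected nodal curve of arithmetic genus $g(F)$.

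Consider the bipartite graph whose vertices are the irreducible components and the nodes of $Z$, and whose edges are the branches at the nodes. An edge at a component $Y$ is thus a place of $\ov\kappa(Y)/\ov\kappa$. The first Betti number $b$ satisfies
$$g(F)=b+\sum_Yg(\ov\kappa(Y)).$$
At the generic point of $Y$ the model is smooth, so its local ring there is a valuation ring of $F\ov K$, with decomposition group $\cG_Y$. The residue field of its restriction to $F$ is $E_Y=\ov\kappa(Y)^{\cG_Y}$. The centre on $\mathcal C$ of an extension of $w_j$ to $F\ov K$ is sent by $f_j$ to the generic point of $\mathbb P^1_{\ov\kappa}$. Hence it is the generic point of a component $Y_j$. It follows that $\kappa_{w_j}=E_{Y_j}$ and that $Y_1,\dots,Y_n$ lie in distinct orbits. Since $g(E_Y)\leq g(\ov\kappa(Y))$, we have $\sum_jg(\kappa_{w_j})\leq g(F)-b$.

We claim that $\sum_j\delta(\kappa_{w_j})\leq b+\delta(F)$. We use two observations.
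\begin{enumerate}[(i)]
\item If the constant field of $E_Y$ is real, then $\cG_Y$ contains an involution. Indeed, this constant field is the residue field of $\ov K^{\cG_Y}$, which is therefore real.
\item If an involution $\iota\in\cG_Y$ fixes a place of $\ov\kappa(Y)/\ov\kappa$, then $E_Y$ is real. Indeed, $\iota$ moves $\sqrt{-1}$, so $\ov\kappa(Y)^\iota$ has a rational place over the real closed field $\ov\kappa^{\,\iota}$.
\end{enumerate}
If $\delta(E_Y)=1$, then $\cG_Y$ fixes no edge at $Y$, by (i) and (ii), so the orbit of $Y$ is rigid. The claim follows from (i) if $K$ is nonreal, and from Lemma~\ref{L:graph} if $\delta(F)=1$.

Suppose that $F$ is real. Let $S$ be the set of vertices fixed by some involution, with the components $Y$ satisfying $\delta(E_Y)=1$ removed. By the Artin--Lang theorem, some involution fixes a point of $C(\ov K)$, and hence its specialization $z\in Z$. If $z$ is a node, then $z\in S$. Otherwise the component through $z$ lies in $S$, by (ii). Thus $S\neq\emptyset$. If $y\in S$ and $\cG_y$ fixes an edge at $y$, then an involution fixes this edge, and (ii) shows that its other end lies in $S$. So $S$ is one more rigid set, and Lemma~\ref{L:graph} gives $\sum_j\delta(\kappa_{w_j})\leq b$. This proves the claim and the inequality.

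Finally, a place of $\ov\kappa(Y)$ fixed by $\cG_Y$ restricts to a Galois invariant place of $E_Y\ov\kappa$, and hence to a place of degree one of $E_Y$ over its constant field. So the orbit of $Y$ is also rigid when $E_Y$ is nonruled of genus zero. At most $b+1$ of the fields $\kappa_{w_j}$ are of this kind, and at most $g(F)-b$ have positive genus. The resulting bound does not depend on $n$.
\end{proof}

\begin{cor}\label{C:antichain}
Let $v$ be a henselian valuation on $K$ and $F/K$ a function field in one variable. If $w_1,\dots,w_n\in\cV(F/v)$ are residually transcendental and pairwise incomparable, then $\sum_jg^*(\kappa_{w_j})\leq g^*(F)$.
\end{cor}
\begin{proof}
We use induction on the number of distinct restrictions $w_j|_K$. Let $u$ be the coarsest of them, and let $w_j'$ be the coarsening of $w_j$ that extends $u$. By Proposition~\ref{P:genus} for $u$, it suffices to show for each $w'\in\{w_1',\dots,w_n'\}$ that
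$$\sum_{j\,:\,w_j'=w'}g^*(\kappa_{w_j})\leq g^*(\kappa_{w'}).$$
If $w'$ is one of the $w_j$, then the sum has only this term. Otherwise the $w_j$ that occur induce pairwise incomparable residually transcendental valuations in $\cV(\kappa_{w'}/\ov v)$, where $\ov v$ is the henselian valuation induced by $v$ on $\kappa_u$. They have fewer distinct restrictions to the base field, so the induction hypothesis applies.
\end{proof}

We also use the following local-global principle. It is due to V.~Mehmeti \cite{Me} for complete base fields. The henselian version is \cite[Theorem 4.5]{BDGMZ}.

\begin{thm}\label{T:Mehmeti}
Let $v$ be a henselian valuation of rank one on $K$, and $F/K$ a function field in one variable. An anisotropic quadratic form over $F$ of dimension at least $3$ stays anisotropic over the completion of $F$ at some $w\in\cV(F/v)$ of rank one.
\end{thm}

\section{The group of nonzero sums of squares}

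We fix an integer $r\geq1$. For a valued field $(K,v)$ and a function field in one variable $F/K$, we set
$$\cX^r(F/v)=\{w\in\cV(F/v)\mid 2^r\leq s(\kappa_w)<\infty\}.$$

\begin{df}
Let $w_1,\dots,w_m$ be pairwise incomparable nonreal valuations on a field $F$. Let $u_j$ be the finest coarsening of $w_j$ that is trivial, or real, or a coarsening of some $w_i$ with $i<j$. It exists by \eqref{E:chain}. We call the convex subgroups
$$\Delta_j=w_j(\cO_{u_j}^\times)\subseteq\Gamma_{w_j}\qquad(1\leq j\leq m)$$
the \emph{groups attached to} $(w_1,\dots,w_m)$.
\end{df}

The following lemma replaces the construction in the proof of \cite[Theorem 3.6]{MF}, which uses a least positive value.

\begin{lem}\label{L:construct}
In this situation, let $\gamma\in\Delta_j$ be positive. Then there exists $\sigma\in\sS(F)$ with $w_j(\sigma)=\gamma$ and $w_i(\sigma)=0$ for all $i<j$.
\end{lem}
\begin{proof}
Let $u$ be the coarsening of $w_j$ given by the largest convex subgroup not containing $\gamma$. It is strictly finer than $u_j$. Hence $u$ is nonreal and $w_1,\dots,w_{j-1},u$ are pairwise incomparable. Write $-1$ as a sum of squares in $\kappa_u$ and lift the terms by weak approximation. We obtain $a\in\sS(F)$ with $1+a\in\mm_u$ and $a\in\mm_{w_i}$ for $i<j$. By the choice of $u$, some multiple of $w_j(1+a)$ exceeds $\gamma$. The element $a'=4a/(1-a)^2$ has the same properties as $a$, and
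$$w_j(1+a')=w_j\bigl((1+a)^2/(1-a)^2\bigr)=2w_j(1+a).$$
After repeating this substitution we may assume that $w_j(1+a)>\gamma$. By weak approximation there is $y\in\bigcap_{i\leq j}\cO_{w_i}$ with $w_j(y)=\gamma$. Then
$$\sigma=1+a(1+y)^2=(1+a)+ay(2+y)$$
has the required values.
\end{proof}

We say that $\sigma\in F^\times$ is \emph{obstructed at} a valuation $w$ on $F$ if
$$s(\kappa_w)\geq2^r\qquad\text{and}\qquad\sigma\notin\sS_{2^r}(F)\cdot(1+\mm_w).$$
This depends only on the square class of $\sigma$. In a field of level less than $2^r$, every element is a sum of $2^r$ squares. Together with Lemma~\ref{L:even}, this shows that a $w$-unit $\sigma$ is obstructed at $w$ if and only if $\ov\sigma\notin\sS_{2^r}(\kappa_w)$. As in \cite{BDGMZ}, we find obstructions by a reduction to rank one.

\begin{lem}\label{L:step}
Let $v$ be a nontrivial henselian valuation on $K$ and $F/K$ a function field in one variable. Every $\sigma\in F^\times\smallsetminus\sS_{2^r}(F)$ is obstructed at some nontrivial $w\in\cV(F/v)$.
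\end{lem}
\begin{proof}
Suppose that $v$ has a coarsening of rank one. We apply Theorem~\ref{T:Mehmeti} to this coarsening and to the form $2^r\times\langle1\rangle\perp\langle-\sigma\rangle$. We obtain $w\in\cV(F/v)$ of rank one such that $\sigma$ is not a sum of $2^r$ squares in the completion. By Hensel's lemma, $\sigma$ is obstructed at $w$.

Suppose that $v$ has no such coarsening. Write $F=K(X,Y)$ with $X$ transcendental over $K$. Choose a finitely generated subfield $K_0\subseteq K$ such that $\sigma\in K_0(X,Y)$ and the minimal polynomial of $Y$ over $K(X)$ has coefficients in $K_0(X)$. The group $v(K_0^\times)$ has finite rational rank, so it lies in the convex subgroup generated by a single $\gamma>0$. This subgroup is proper, for otherwise the largest convex subgroup not containing $\gamma$ would give a coarsening of rank one. Hence $v$ has a nontrivial coarsening $u$ that is trivial on $K_0$.

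As $u$ is henselian of residue characteristic zero, a maximal subfield $k$ of $\cO_u$ containing $K_0$ maps onto $\kappa_u$. Let $w$ be an extension to $F$ of the Gauss extension of $u$ with respect to $X$. It is trivial on $E=k(X,Y)$. Since $[E:k(X)]=[F:K(X)]\geq[\kappa_w:\kappa_u(\ov X)]$, the residue map sends $E$ isomorphically onto $\kappa_w$. Now $\sigma\in E^\times\smallsetminus\sS_{2^r}(E)$, so $\sigma$ is obstructed at $w$.
\end{proof}

\begin{prop}\label{P:LGP}
Let $v$ be a real henselian valuation on $K$ with $p(\kappa_v(X))\leq2^r$, and $F/K$ a function field in one variable. Every $\sigma\in\sS(F)\smallsetminus\sS_{2^r}(F)$ is obstructed at some $w\in\cV(F/v)$ such that $w(\sigma)\notin2\Gamma_w$ or $w|_K=v$.
\end{prop}
\begin{proof}
The element $\sigma$ is obstructed at the trivial valuation. By \eqref{E:chain} and Zorn's lemma, it is obstructed at some $w\in\cV(F/v)$ and at no strictly finer member of $\cV(F/v)$. Assume that $w(\sigma)\in2\Gamma_w$ and that $u=w|_K$ differs from $v$. Multiplying by a square, we arrange that $w(\sigma)=0$. Then $\ov\sigma\in\sS(\kappa_w)\smallsetminus\sS_{2^r}(\kappa_w)$. By Lemma~\ref{L:alg}, the extension $\kappa_w/\kappa_u$ is not algebraic, so it is a function field in one variable.

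The valuation $\ov v$ induced by $v$ on $\kappa_u$ is nontrivial and henselian. By Lemma~\ref{L:step}, $\ov\sigma$ is obstructed at a nontrivial $\ov w\in\cV(\kappa_w/\ov v)$. The composition $w'$ of $w$ and $\ov w$ lies in $\cV(F/v)$, is strictly finer than $w$, and satisfies $s(\kappa_{w'})\geq2^r$. By the choice of $w$, we have $\sigma\in\tau(1+\mm_{w'})$ for some $\tau\in\sS_{2^r}(F)$. Then $\tau$ is a $w$-unit, and Lemma~\ref{L:even} yields $\ov\sigma\in\sS_{2^r}(\kappa_w)(1+\mm_{\ov w})$. This is a contradiction.
\end{proof}

By the \emph{finest members} of $\cX^r(F/v)$ we mean those whose valuation rings are minimal under inclusion.

\begin{thm}\label{T:main}
Let $v$ be a real henselian valuation on $K$ with $p(\kappa_v(X))\leq2^r$, and let $F/K$ be a function field in one variable.
\begin{enumerate}[$(a)$]
\item The set $\cX^r(F/v)$ has finitely many finest members $w_1,\dots,w_m$, with $m\leq g^*(F)$. They are residually transcendental, and every member of $\cX^r(F/v)$ is a coarsening of one of them.
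\item The set $\cW$ of extensions $w$ of $v$ to $F$ with $G_r(\kappa_w)\neq1$ is finite, and its members are residually transcendental.
\item If $\Delta_1,\dots,\Delta_m$ are the groups attached to $(w_1,\dots,w_m)$, then
$$G_r(F)\;\simeq\;\prod_{j=1}^m\Delta_j/2\Delta_j\;\times\;\prod_{w\in\cW}G_r(\kappa_w).$$
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{L:alg}, every $w\in\cX^r(F/v)$ is residually transcendental and the constant field of $\kappa_w$ is real, so that $g^*(\kappa_w)\geq1$. Thus $(a)$ follows from Corollary~\ref{C:antichain}, \eqref{E:chain} and Zorn's lemma. By the same lemma, every $w\in\cW$ is residually transcendental with nonruled residue field. Thus $(b)$ follows from Proposition~\ref{P:genus}.

For $0\leq j\leq m$, let
$$H_j=\{\sigma\in\sS(F)\mid w_i(\sigma)\in2\Gamma_{w_i}\text{ for all }i\leq j\}.$$
Then $H_0=\sS(F)$, and $\sS_{2^r}(F)\subseteq H_m$ by Lemma~\ref{L:even}. Let $\sigma\in H_{j-1}$. In each of the three cases in the definition of $u_j$ we have $u_j(\sigma)\in2\Gamma_{u_j}$, that is, $w_j(\sigma)\in\Delta_j+2\Gamma_{w_j}$. Hence $w_j$ induces an injective homomorphism
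$$H_{j-1}/H_j\longrightarrow(\Delta_j+2\Gamma_{w_j})/2\Gamma_{w_j}\simeq\Delta_j/2\Delta_j,$$
where the isomorphism holds because $\Delta_j$ is convex. By Lemma~\ref{L:construct} this homomorphism is surjective.

Let $\sigma\in H_m$ and let $w\in\cV(F/v)$ satisfy $s(\kappa_w)\geq2^r$. Then $w$ is real or a coarsening of some $w_j$, so $w(\sigma)\in2\Gamma_w$. This applies to all $w\in\cW$. Taking the residue of a $w$-unit in $\sigma F^{\times2}$ for each $w\in\cW$ therefore defines a homomorphism
$$\rho:H_m\longrightarrow\prod_{w\in\cW}G_r(\kappa_w).$$
Its kernel contains $\sS_{2^r}(F)$, by Lemma~\ref{L:even}. Consider $\sigma\in H_m\smallsetminus\sS_{2^r}(F)$ and choose $w$ as in Proposition~\ref{P:LGP}. We have just seen that $w(\sigma)\in2\Gamma_w$, so $w$ extends $v$. As $\sigma$ is obstructed at $w$, we get $w\in\cW$ and $\rho(\sigma)\neq1$. Hence $\ker\rho=\sS_{2^r}(F)$.

The members of $\cW\cup\{w_1,\dots,w_m\}$ are pairwise incomparable. Indeed, they are all residually transcendental, so one that extends $v$ is not a proper coarsening of another. Moreover, a member of $\cW$ that is finer than $w_j$ lies in $\cX^r(F/v)$ and hence equals $w_j$. By weak approximation, any family of nonzero sums of squares in the residue fields of these valuations lifts to a single sum of squares in $F$. This lift is a unit at each $w_j$, so it lies in $H_m$. Therefore $\rho$ is surjective.

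We have found a filtration of $G_r(F)$ whose successive quotients are the factors in $(c)$. It splits, since $G_r(F)$ is an $\mathbb F_2$-vector space.
\end{proof}

A torsion-free abelian group $\Gamma$ and a subgroup $\Gamma'$ of finite index satisfy $[\Gamma:2\Gamma]=[\Gamma':2\Gamma']$. As $\Gamma_{w_j|_K}$ is a quotient of $\Gamma_v$, we have in Theorem~\ref{T:main} that
\begin{equation}\label{E:Delta}
[\Delta_j:2\Delta_j]\leq[\Gamma_{w_j}:2\Gamma_{w_j}]\leq[\Gamma_v:2\Gamma_v].
\end{equation}

\begin{cor}\label{C:main}
Keep the hypotheses of Theorem~\ref{T:main}.
\begin{enumerate}[$(a)$]
\item If $[\Gamma_v:2\Gamma_v]<\infty$ and $p(E)\leq2^r$ for all function fields in one variable $E/\kappa_v$, then $|G_r(F)|\leq[\Gamma_v:2\Gamma_v]^{g^*(F)}$.
\item If $\Gamma_v=\ZZ^n$ with the lexicographic order and $\cX^r(F/v)$ has $x$ nontrivial members, then $|G_r(F)|=2^x\cdot\prod_{w\in\cW}|G_r(\kappa_w)|$.
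\end{enumerate}
\end{cor}
\begin{proof}
In $(a)$ we have $\cW=\emptyset$, and we use \eqref{E:Delta}. In $(b)$ we have $\Delta_j\simeq\ZZ^{x_j}$, where $x_j$ is the number of coarsenings of $w_j$ strictly finer than $u_j$. These are the nontrivial members of $\cX^r(F/v)$ that coarsen $w_j$ but no $w_i$ with $i<j$. Hence $\sum_jx_j=x$.
\end{proof}

\begin{rem}\label{R:hyp}
For $\cW=\emptyset$, part $(b)$ is the formula of \cite[Theorem 3.6]{MF}. In the version cited here, that formula is stated under the sole hypothesis $p(\kappa_v(X))\leq2^r$, but the case $n=0$ of its proof uses $p(E)\leq2^r$ for all $E/\kappa_v$. The product over $\cW$ cannot be dropped. Take $K=\RR(\!(t)\!)(\!(t')\!)$ with the $t'$-adic valuation $v$, and let $F$ be the function field of $Y^2=(tX-1)(X^2+1)$. Good reduction gives an extension $w$ of $v$ such that $\kappa_w$ is real of genus one, and $G(\kappa_w)\neq1$ by \cite[Example 3.8]{TVY}. Since $g^*(F)=1$, Proposition~\ref{P:genus} shows that $\cX^1(F/v)=\emptyset$, whereas $G(F)\neq1$.

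The hypothesis $p(\kappa_v(X))\leq2^r$ is needed for finiteness. If it fails, then $K$ has a nonreal finite extension of level at least $2^r$, by the criterion used in Lemma~\ref{L:alg}. This extension is the residue field of infinitely many places of $K(X)/K$. Lemmas~\ref{L:even} and~\ref{L:construct} then show that $G_r(K(X))$ is infinite.
\end{rem}

\section{Hereditarily pythagorean base fields}

Let $k$ be a real field. By \cite[Chap.~III, Theorems 1 and 4]{Be}, $k$ is hereditarily pythagorean if and only if $p(k(X))=2$, if and only if every nonreal algebraic extension of $k$ contains $\sqrt{-1}$. Assume this. Then $A=\Gal(\ov k/k(\sqrt{-1}))$ is abelian and torsion-free, and every element of $\Gal(\ov k/k)$ outside $A$ is an involution acting on $A$ by inversion. The orderings of $k$ correspond to the conjugacy classes of involutions, hence to the elements of $A/A^2$. So $k$ has one ordering if the pro-$2$ part $A_2$ of $A$ is trivial, two if $A_2\simeq\ZZ_2$, and more otherwise.

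We choose an involution $\iota$ and write $k^\circ$ for the fixed field of the $2$-Sylow subgroup $A_2\langle\iota\rangle$. It is hereditarily pythagorean and has as many orderings as $k$.

\begin{lem}\label{L:odd}
Let $E$ be a function field in one variable with hereditarily pythagorean constant field $k$. Then $s(E)=s(Ek^\circ)$, and $G(E)\to G(Ek^\circ)$ is bijective.
\end{lem}
\begin{proof}
Equality of levels and injectivity follow from Springer's theorem on extensions of odd degree. Let $k'/k$ be a finite subextension of $k^\circ/k$ and $f\in\sS(Ek')$. The extension $k'(\sqrt{-1})/k(\sqrt{-1})$ is abelian of odd degree. Let $h$ be the product of the elements $a(f)$, where $a$ runs over one member of each pair $\{a,a^{-1}\}$ of its nontrivial automorphisms. Since $\iota(a(f))=a^{-1}(f)$, the norm of $f$ to $E$ equals $f\cdot h\,\iota(h)$. It is thus congruent to $f$ modulo $\sS_2(Ek')$, and it lies in $\sS(E)$ by Springer's theorem.
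\end{proof}

\begin{lem}\label{L:indep}
Let $k$ be a hereditarily pythagorean field without nontrivial henselian valuations, and let $\ell/k$ be an algebraic extension with exactly two orderings. Then these orderings induce different topologies on $\ell$.
\end{lem}
\begin{proof}
Suppose the topologies agree. If one ordering is archimedean, then $1/n\to0$, so both are. The two embeddings of $\ell$ into $\RR$ then agree by density of $\mathbb Q$, which is absurd. So the convex hulls of $\ZZ$ for the two orderings are nontrivial valuation rings defining the same topology. By \cite[Theorem 2.3.4]{EP} they have a nontrivial common coarsening $u$. The elements of $1+\mm_u$ are positive for both orderings, so they are squares. Hence $u$ extends uniquely to the maximal Galois pro-$2$ extension of $\ell$ \cite[Corollary 4.2.4]{EP}.

Let $B=\Gal(\ov k/\ell(\sqrt{-1}))$. The maximal pro-$2$ quotient of $\Gal(\ov k/\ell)$ is its quotient by the odd part of $B$. Therefore a decomposition group of $u$ has odd index, and so contains the normal pro-$2$ subgroup $B_2\neq1$. The fixed field $M$ of $B_2$ thus carries a nontrivial henselian valuation and is not algebraically closed. Its canonical henselian valuation is then nontrivial \cite[Section 4.4]{EP}, and it is invariant under all automorphisms of $M$. Every closed subgroup of $A$ is normal in $\Gal(\ov k/k)$, so $M/k$ is normal. Hence this valuation restricts to a nontrivial henselian valuation on $k$, a contradiction.
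\end{proof}

In the next three statements, $k$ is subject to the following condition.
\begin{itemize}
\item[$(*)$] The field $k$ is hereditarily pythagorean, its absolute Galois group is a pro-$2$ group, and it has exactly two orderings, which induce different topologies.
\end{itemize}
We put $L=k(\sqrt{-1})$. Let $R_0,R_1\subseteq\ov k$ be real closures for the two orderings and $\iota_0,\iota_1$ the corresponding involutions. Both restrict to the generator of $\Gal(L/k)$, which we now denote by $\iota$. The ordering of $R_i$ defines a topology $\cT_i$ on $\ov k=R_i(\sqrt{-1})$, and hence on the sets of $\ov k$-points and $R_i$-points of varieties. In a product of two such sets, the first factor carries $\cT_0$ and the second carries $\cT_1$, and rational points are embedded diagonally. As over $\RR$ and $\mathbb C$, smooth morphisms are open for these topologies, and the roots of a polynomial depend continuously on its coefficients.

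\begin{lem}\label{L:basic}
Assume $(*)$. Then $k=R_0\cap R_1$, the field $k$ is dense in $R_0\times R_1$, and $L$ is dense in $\ov k\times\ov k$. Moreover $\Br(L)=0$, and $\Br(k)\to\Br(R_0)\times\Br(R_1)$ is injective.
\end{lem}
\begin{proof}
Every proper extension between fields lying between $k$ and $\ov k$ contains a quadratic extension. An element of $k$ that is positive for both orderings is a square. Hence $R_0\cap R_1=k$.

By the approximation theorem for distinct V-topologies \cite[Theorem 4.1]{PZ}, the closure of $k$ in $R_0\times R_1$ is $k_0\times k_1$, where the subfield $k_i$ is the closure of $k$ in $R_i$. So a positive element of $k_i$ can be approximated by elements of $k$ that are positive for both orderings, that is, by squares. Its square root therefore lies in $k_i$. Thus $k_i$ has no quadratic extension in $R_i$, and $k_i=R_i$. Both density statements follow.

As $\Gal(\ov k/L)\simeq\ZZ_2$, we have $\Br(L)=0$. Hence $\Br(k)=k^\times/\sS_2(k)=k^\times/k^{\times2}$, and a square class is determined by its two signs.
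\end{proof}

The use of divisors of odd degree in the next proof comes from Colliot-Th\'el\`ene's argument that fields with pro-$p$ absolute Galois group are ample; see \cite{CT} and \cite{Ja}.

\begin{prop}\label{P:dense}
Assume $(*)$. For every abelian variety $J$ over $L$, the group $J(L)$ is dense in $J(\ov k)\times J(\ov k)$.
\end{prop}
\begin{proof}
Choose curves in $J$ that pass through the origin, are smooth there, and whose tangent lines span the tangent space. The product of the Jacobians of their normalizations maps onto $J$. So we may assume that $J$ is the Jacobian of a smooth projective geometrically connected curve $C$ of genus $g$ with a point $P_0\in C(L)$.

Let $H$ be the closure of $J(L)$ and let $Q=J(\ov k)/\{a\mid(a,0)\in H\}$. By symmetry it suffices to show that $Q=0$. For a divisor $D$ on $C_{\ov k}$, let $\phi(D)\in Q$ be the class of $D-(\deg D)P_0$. Put $U=\{P\in C(\ov k)\mid\phi(P)\neq0\}$. By Riemann--Roch, every element of $Q$ equals $\phi(B)$ for some $B\geq0$, and we may discard from $B$ the points outside $U$.

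Suppose $Q\neq0$ and pick $P\in U$. Since $Q$ is divisible, $-\phi(P)=2\phi(B)$ for some $B\geq0$ supported in $U$. A suitable odd multiple $D$ of $P+2B$ is an effective divisor supported in $U$, of odd degree $d>2g$, with $\phi(D)=0$.

For $P'\in U$, the pair $(P',P_0)$ does not lie in the closure of $C(L)$. Hence there are a $\cT_0$-open set $V_0\subseteq C(\ov k)$ containing the support of $D$ and a $\cT_1$-open set $V_1$ containing $P_0$ such that
$$C(L)\cap V_0\cap V_1=\emptyset.$$
The effective divisors of degree $d$ supported in $V_i$ form a $\cT_i$-open subset $W_i$ of $C^{(d)}(\ov k)$, where $C^{(d)}$ is the symmetric power. The morphism $\pi:C^{(d)}\to J$ given by $D'\mapsto[D'-dP_0]$ is smooth. So $\pi(W_0)\times\pi(W_1)$ is an open neighbourhood of $(\pi(D),0)\in H$, and it contains some $a\in J(L)$. The fibre $\pi^{-1}(a)$ is a projective space over $L$ that meets $W_0$ and $W_1$. By Lemma~\ref{L:basic} it has an $L$-point $D'\in W_0\cap W_1$. The degree of $D'$ is odd and the degree of every closed point of $C$ is a power of $2$. Therefore $D'$ contains an $L$-rational point, which lies in $V_0\cap V_1$. This is a contradiction.
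\end{proof}

We deduce that $k$ is pseudo real closed. When $k$ is algebraic over $\mathbb Q$, this is known from the theorem of Moret-Bailly and Pop on totally real numbers \cite{MB}, \cite{Pop}. We borrow from there the idea of producing totally real divisors. Proposition~\ref{P:dense} takes the place of the compactness of $J(\RR)$, which is unavailable for nonarchimedean orderings.

\begin{prop}\label{P:PRC}
Assume $(*)$. For every smooth projective geometrically connected variety $T$ over $k$, the set $T(k)$ is dense in $T(R_0)\times T(R_1)$.
\end{prop}
\begin{proof}
For $i=0,1$, let $V_i\subseteq T(R_i)$ be an open neighbourhood of a point $P_i$. The case $\dim T=0$ is trivial. Otherwise Bertini's theorem \cite{KA} provides a smooth projective geometrically connected $k$-curve in $T$ through $P_0$ and $P_1$. So we may assume that $T$ is a curve, with genus $g$ and Jacobian $J$.

The map $(a_0,a_1)\mapsto(a_0+\iota_0a_0,\,a_1+\iota_1a_1)$ on $J(\ov k)\times J(\ov k)$ is continuous and sends $J(L)$ into $J(k)$. By Proposition~\ref{P:dense}, the closure of $J(k)$ contains $2J(R_0)\times2J(R_1)$. The subgroup $2J(R_i)$ is open in $J(R_i)$, because multiplication by $2$ is \'etale.

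Fix a divisor $B$ on $T$ of degree $d>g$, and consider the smooth morphism $\pi:T^{(2d)}\to J$ given by $D\mapsto[D-2B]$. The sums of $2d$ distinct points of $V_i$ form an open subset $W_i$ of $T^{(2d)}(R_i)$. Its closure contains $2dP_i$, and $\pi(2dP_i)\in2J(R_i)$. Hence $\pi(W_i)\cap2J(R_i)$ is nonempty and open, and we find $a\in J(k)\cap\pi(W_0)\cap\pi(W_1)$. The fibre $\pi^{-1}(a)$ is a Severi--Brauer variety with points over $R_0$ and $R_1$. By Lemma~\ref{L:basic} it is a projective space, and it has a $k$-point $D\in W_0\cap W_1$. Every geometric point of $D$ lies in $V_0\cap V_1\subseteq T(R_0\cap R_1)=T(k)$.
\end{proof}

Br\"ocker's theorem \cite[Proposition 3.5]{Br} says that a hereditarily pythagorean field has a henselian valuation whose residue field has at most two orderings. So the field $k$ in the next statement has one or two orderings.

\begin{thm}\label{T:residue}
Let $k$ be a hereditarily pythagorean field without nontrivial henselian valuations, and let $E/k$ be a function field in one variable. Then
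$$|G(E)|=\begin{cases}2&\text{if $k$ has two orderings and $2\leq s(E)<\infty$,}\\ 1&\text{otherwise.}\end{cases}$$
\end{thm}
\begin{proof}
Let $\ell$ be the constant field of $E$. If $\ell$ is nonreal, then $s(E)=1$ and $G(E)=1$. Let $\ell$ be real. Then $s(E)\geq2$, and $\ell$ has as many orderings as $k$, since an open subgroup of $\ZZ_2$ is isomorphic to $\ZZ_2$. By Lemma~\ref{L:odd} we may pass to $E\ell^\circ/\ell^\circ$. If there is one ordering, then $\ell^\circ$ is real closed, and we conclude by Witt's theorem, which holds over every real closed field \cite[Chap.~XI, \S4]{Lam}. Otherwise $\ell^\circ$ satisfies $(*)$, by Lemma~\ref{L:indep}.

Changing notation, we assume that $k$ satisfies $(*)$ and that $E=k(C)$ for a smooth projective geometrically connected curve $C$ with Jacobian $J$. We must show that $G(E)$ has order $1$ if $E$ is real and order $2$ if not. Let $J^-$ be the quadratic twist of $J$ by $L/k$. Thus $J^-(k)=\{a\in J(L)\mid\iota a=-a\}$ and $J^-(R_i)=\{a\in J(\ov k)\mid\iota_ia=-a\}$. As $\Br(L)=0$, every $L$-point of the Picard scheme is the class of a divisor on $C_L$.

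For each $f\in\sS(E)$ there exist a divisor $D$ on $C_L$, functions $h_0,h_1\in\ov k(C)^\times$ and divisors $B_0,B_1$ on $C_{\ov k}$ such that, for $i=0,1$,
\begin{equation}\label{E:data}
\dv f=(1+\iota)D,\qquad f=h_i\,\iota_i(h_i),\qquad D=\dv h_i+(1-\iota_i)B_i.
\end{equation}
Indeed, $f$ has even order at closed points with real residue field, and all other closed points split in $C_L$. This gives $D$. Witt's theorem over $R_i$ gives $h_i$. Finally, a divisor killed by $1+\iota_i$, such as $D-\dv h_i$, lies in the image of $1-\iota_i$, because $\iota_i$ permutes a basis of the divisor group.

\smallskip
\emph{Claim. If $\deg B_0=\deg B_1$ in \eqref{E:data}, then $f\in\sS_2(E)$.}

Let $d$ be the common degree. Let $T$ be the fibre over $[D]\in J^-(k)$ of the morphism $1-\iota$ from the Weil restriction $\mathrm{Res}_{L/k}\Pic^d_{C_L}$ to $J^-$. Over $\ov k$ this morphism is the difference map $\Pic^d\times\Pic^d\to J$, so $T$ is smooth, projective and geometrically connected. We have $T(R_i)=[B_i]+J(R_i)$. By Proposition~\ref{P:PRC}, $T$ has a $k$-point lying in $[B_i]+2J(R_i)$ for both $i$. Represent it by a divisor $B$ on $C_L$. Then $D=\dv h+(1-\iota)B$ for some $h\in L(C)^\times$, and hence $f=\alpha\,h\,\iota(h)$ with $\alpha\in k^\times$.

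Fix $i$. Since $2J(R_i)\subseteq(1+\iota_i)J(\ov k)$, we can write $B-B_i=(1+\iota_i)B'+\dv q$ over $\ov k$. Then
$$\dv(h_i/h)=(1-\iota_i)(B-B_i)=\dv\bigl(q/\iota_i(q)\bigr).$$
So $h_i=\lambda hq/\iota_i(q)$ for some $\lambda\in\ov k^\times$, and $\alpha=\lambda\,\iota_i(\lambda)$ is positive in $R_i$. As this holds for both $i$, the element $\alpha$ is a square in $k$. The claim follows.

\smallskip
If $E$ is real, then $C(R_i)\neq\emptyset$ for some $i$. We may add to $B_i$ any multiple of an $R_i$-point without affecting \eqref{E:data}. So the claim gives $G(E)=1$.

Let $E$ be nonreal. Then $C(R_0)=C(R_1)=\emptyset$, so every divisor fixed by $\iota_0$ or by $\iota_1$ has even degree. We put
$$\varepsilon(f)=\deg B_0-\deg B_1\in\ZZ/2\ZZ.$$
This does not depend on the choices in \eqref{E:data}. For given $D$ and $h_i$, the divisor $B_i$ is unique up to a divisor fixed by $\iota_i$. By Hilbert's Theorem 90, $h_i$ is unique up to a factor $q/\iota_i(q)$, which changes $B_i$ by a principal divisor. Finally $D$ is unique up to a divisor $(1-\iota)B$ with $B$ on $C_L$, which adds $B$ to both $B_0$ and $B_1$.

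Hence $\varepsilon:\sS(E)\to\ZZ/2\ZZ$ is a homomorphism. It vanishes on $\sS_2(E)$, since for $f=h\,\iota(h)$ we can take $D=\dv h$, $h_i=h$ and $B_i=0$. Conversely, if $\varepsilon(f)=0$, then we can make the degrees equal by adding to $B_0$ a divisor in the image of $1+\iota_0$. By the claim, $\ker\varepsilon=\sS_2(E)$.

It remains to show that $\varepsilon\neq0$. For $i=0,1$, the set $(1-\iota_i)\Pic^i(\ov k)$ is a nonempty union of cosets of $2J^-(R_i)$ in $J^-(R_i)$, so it is open. By Proposition~\ref{P:PRC}, some point of $J^-(k)$ lies in both sets. Represent it by a divisor $D$ on $C_L$. Then $(1+\iota)D=\dv f$ for some $f\in E^\times=\sS(E)$, and $D=\dv h_i+(1-\iota_i)B_i$ with $\deg B_i=i$. It follows that $f=\alpha_ih_i\,\iota_i(h_i)$ with $\alpha_i\in R_i^\times$. Multiplying $f$ by an element of $k$ with suitable signs, we make both $\alpha_i$ positive, and we absorb $\sqrt{\alpha_i}$ into $h_i$. Now \eqref{E:data} holds, and $\varepsilon(f)=1$.
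\end{proof}

The henselian valuations of a real field $K$ are real, and their rings are convex for every ordering. There is a finest one among them, namely the canonical henselian valuation $v$ \cite[Sections 4.3 and 4.4]{EP}. Since a composition of henselian valuations is henselian, $\kappa_v$ has no nontrivial henselian valuation. The Gauss extension shows that $p(\kappa_v(X))\leq p(K(X))$, so $\kappa_v$ is hereditarily pythagorean if $K$ is.

\begin{thm}\label{T:HP}
Let $K$ be a hereditarily pythagorean field, $v$ its finest henselian valuation, and $c\in\{1,2\}$ the number of orderings of $\kappa_v$. Let $F/K$ be a function field in one variable. Let $\Delta_1,\dots,\Delta_m$ be the groups attached to the finest members of $\cX^1(F/v)$, and let $e$ be the number of extensions $w$ of $v$ to $F$ with $2\leq s(\kappa_w)<\infty$. Then $e\leq m\leq g^*(F)$ and
$$G(F)\;\simeq\;\prod_{j=1}^m\Delta_j/2\Delta_j\;\times\;(\ZZ/c\ZZ)^e.$$
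\end{thm}
\begin{proof}
We apply Theorem~\ref{T:main} with $r=1$. The members of $\cX^1(F/v)$ are residually transcendental, so those extending $v$ are among the finest ones. Hence $e\leq m$. By Theorem~\ref{T:residue}, the set $\cW$ is empty if $c=1$. If $c=2$, then it consists of these $e$ extensions, and each contributes a factor of order $2$.
\end{proof}

\section{Genus bounds and hyperelliptic function fields}

We keep the notation of Theorem~\ref{T:HP}. By the Baer--Krull theorem \cite[Theorem 2.2.5]{EP}, the number of orderings of $K$, finite or infinite, is
$$N=c\cdot[\Gamma_v:2\Gamma_v].$$

\begin{cor}\label{C:bound}
Let $K$ be a hereditarily pythagorean field with $N<\infty$ orderings, and let $F/K$ be a function field in one variable of genus $g$. Then $|G(F)|\leq N^{g+1}$, and $|G(F)|\leq N^g$ if $F$ is real.
\end{cor}
\begin{proof}
Theorem~\ref{T:HP} and \eqref{E:Delta} give $|G(F)|\leq[\Gamma_v:2\Gamma_v]^m\,c^e\leq N^{g^*(F)}$.
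\end{proof}

If $v$ is trivial, then Theorem~\ref{T:residue} gives the exact order, which does not grow with the genus. In all other cases both bounds are attained. To see this we use the curves of \cite[Example 4.5]{MF} and \cite{GMF}.

\begin{ex}\label{X:sharp}
Assume that $v$ is nontrivial. Let $g\in\mathbb N$ and $t\in K^\times$ with $v(t)>0$. Let $F$ be the function field of one of the curves
$$Y^2=-\prod_{i=0}^g(X^2+t^{2i}),\qquad\qquad Y^2=(X-1)\prod_{i=1}^g(X^2+t^{2i}).$$
Both have genus $g$. In the first case $F$ is nonreal. In the second case it is real, because there is a smooth rational point. So in either case the index $i$ takes $g^*(F)$ values.

Fix such an $i$, put $Z=Xt^{-i}$, and let $u$ be a coarsening of $v$ with $u(t)>0$. For the Gauss extension of $u$ with respect to $Z$, the right-hand side of the equation is a square times a unit with residue $-(\ov Z^2+1)$. Hence this Gauss extension has a unique extension $w_{i,u}$ to $F$. Its value group is $\Gamma_u$ and its residue field has level $2$. As $w_{i,u}(X)=i\,u(t)$, different indices give different valuations.

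By Theorem~\ref{T:HP}, we have $e=m=g^*(F)$, and the $w_{i,v}$ are the finest members of $\cX^1(F/v)$. A coarsening of $w_{i,v}$ at which $t$ has positive value is some $w_{i,u}$. It is nontrivial and nonreal, and it coarsens no other $w_{i',v}$. Therefore $v(t)\in\Delta_j$ for every $j$.

If $N<\infty$, we can choose $v(t)$ larger than a nonnegative representative of each class in $\Gamma_v/2\Gamma_v$. Then $[\Delta_j:2\Delta_j]=[\Gamma_v:2\Gamma_v]$ for every $j$. We obtain $|G(F)|=N^{g+1}$ for the first curve and $|G(F)|=N^g$ for the second.
\end{ex}

\begin{cor}
Let $K$ be a real field.
\begin{enumerate}[$(a)$]
\item The group $G(F)$ is finite for every function field in one variable $F/K$ if and only if $K$ is hereditarily pythagorean with finitely many orderings.
\item The group $G(F)$ is trivial for every real function field in one variable $F/K$ if and only if $K$ is hereditarily pythagorean and either is uniquely ordered or has no nontrivial henselian valuation.
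\end{enumerate}
\end{cor}
\begin{proof}
The conditions are sufficient, by Corollary~\ref{C:bound} and Theorem~\ref{T:residue}. Conversely, in both parts $G(K(X))$ is finite. Remark~\ref{R:hyp}, applied to the trivial valuation, shows that $K$ is hereditarily pythagorean. We may assume that its finest henselian valuation $v$ is nontrivial.

For $(a)$, take the first curve of Example~\ref{X:sharp} with $g=0$. Then $F$ has no real valuation, so $\Delta_1=\Gamma_v$, and $N$ is finite because $G(F)$ is. For $(b)$, suppose that $N>1$. Take the second curve with $g=1$, choosing $v(t)\notin2\Gamma_v$ if $\Gamma_v\neq2\Gamma_v$. Then $e=1$, and $\Delta_1\neq2\Delta_1$ or $c=2$. Thus $F$ is real and $G(F)\neq1$.
\end{proof}

Over a hereditarily pythagorean field, the proof of Theorem~\ref{T:main} and Theorem~\ref{T:HP} show that at most $2^{g+1}$ classes of $G(F)$ escape detection by value groups. We do not know an analogue for larger $r$.

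\begin{qu}
Let $r\geq2$, let $K$ be a real field with $p(K(X))\leq2^r$, and let $F/K$ be a function field in one variable. Consider the elements $\sigma\in\sS(F)$ with $w(\sigma)\in2\Gamma_w$ for every valuation $w$ on $F$ such that $s(\kappa_w)\geq2^r$. Is their image in $G_r(F)$ finite?
\end{qu}

\end{document}
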